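\documentclass{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate,hyperref,cleveref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Optimal junta size and extension threshold \\ for low degree Boolean functions on the slice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Filmus proved that a Boolean degree~$d$ function on the slice $\binom{[n]}{k}$ is a junta whenever $2d \le k \le n-2d$, with a Ramsey-type bound on the size of the junta. We improve the bound to $O(2^d)$, and show that for large $d$ the optimal bound is exactly the same as on the Boolean cube. We also determine, up to finitely many triples $(n,k,d)$, the slices in this range on which every Boolean degree~$d$ function extends to a Boolean degree~$d$ function on the cube: they are those with $n > 2^d+d$, other than the middle slice for $n = 2^d+d+1$.
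\end{abstract}

\section{Introduction} \label{sec:introduction}

Nisan and Szegedy~\cite{NS} proved that the number of coordinates on which a Boolean degree~$d$ function on $\{0,1\}^n$ depends is bounded in terms of $d$ alone. We use the following terminology for a real function defined on the cube $\{0,1\}^n$ or on a subset of it:
\begin{itemize}
\item It is \emph{$A$-valued} if all its values lie in $A$, and \emph{Boolean} if it is $\{0,1\}$-valued.
\item It is a \emph{degree~$d$ function} if it agrees on its domain with a polynomial of degree at most $d$.
\item It is an \emph{$m$-junta} if its value is determined by some fixed set of at most $m$ coordinates.
\end{itemize}
Let $\gamma(d)$ be the least $m$ such that all Boolean degree~$d$ functions on the cube are $m$-juntas. Then
\begin{equation} \label{eq:gamma}
 3 \cdot 2^{d-1} - 2 \le \gamma(d) \le 4.394 \cdot 2^d.
\end{equation}
The lower bound is due to Carlet and Tarannikov~\cite{CT}, and was rediscovered by Chiarelli, Hatami and Saks~\cite{CHS}, who proved that $\gamma(d) = O(2^d)$. The constant in the upper bound is due to Wellens~\cite{Wellens}. (A proof that the lower bound is tight has been announced, see~\cite[Section~1.1]{FI26}. We do not rely on it.)

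The \emph{slice} $\binom{[n]}{k}$ is the set of points of the cube with exactly $k$ ones. Two analogs of the Nisan--Szegedy theorem are known for it. Filmus and Ihringer~\cite{FI19} showed that Boolean degree~$d$ functions on $\binom{[n]}{k}$ are $\gamma(d)$-juntas when $k,n-k \geq C^d$, for some constant $C$. Filmus~\cite{Filmus} showed that they are $m(d)$-juntas, for some $m(d)$, as soon as $k,n-k \ge 2d$, and that no such bound exists when $1 \le k < 2d$. His $m(d)$ arises from repeated applications of Ramsey's theorem for hypergraphs. Thus one result has the right junta size and the other has the right range; see also the recent summary in~\cite[Table~1]{FI26}. Our first theorem has both.

\begin{theorem} \label{thm:main}
There is an absolute constant $n_0$ such that the following holds for all $d \ge 1$.

If $2d \le k \le n-2d$ then every Boolean degree~$d$ function on $\binom{[n]}{k}$ is a $\max(\gamma(d),n_0)$-junta. In particular, it is an $O(2^d)$-junta, and it is a $\gamma(d)$-junta if $d$ is large enough.

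Conversely, if $k \ge 2d$ and $n \ge 2\gamma(d)+k$ then some Boolean degree~$d$ function on $\binom{[n]}{k}$ is not a $(\gamma(d)-1)$-junta.
\end{theorem}

Filmus and Ihringer~\cite[Section~4]{FI19} asked for the least $\xi(d)$ such that the bound $\gamma(d)$ holds whenever $k,n-k \ge \xi(d)$. \Cref{thm:main} shows that $\xi(d) = 2d$ for all large $d$. This equality fails for $d = 2$, see \Cref{sec:remarks}.

\paragraph{Extension to the cube} A Boolean degree~$d$ function on the slice \emph{extends} if it is the restriction of a Boolean degree~$d$ function on the cube. The proof in~\cite{FI19} gives an extension when $k,n-k \ge C^d$. Filmus and Vinciguerra~\cite{FV} showed that $k \ge 2d$ suffices provided that $n$ is large enough. We deduce \Cref{thm:main} from the following theorem, which says exactly how large $n$ has to be.

\begin{theorem} \label{thm:extension}
Let $d \ge 1$ and $2d \le k \le n-2d$. Call $(n,k)$ \emph{exceptional} if $n \le 2^d+d$ or $n = 2k = 2^d+d+1$.

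If $(n,k)$ is not exceptional and $n \ge n_0$, then every Boolean degree~$d$ function on $\binom{[n]}{k}$ extends.

Conversely, if $(n,k)$ is exceptional and $d \ge 3$, then some Boolean degree~$d$ function on $\binom{[n]}{k}$ does not extend.
\end{theorem}

The basic obstruction is the address function twisted by parity. Take $d$ address bits $u_1,\ldots,u_d$ and $2^d$ data bits $v_\alpha$, indexed by $\alpha \in \{0,1\}^d$, and consider
\[
 v_u \oplus u_1 \oplus \cdots \oplus u_d.
\]
On the cube this function has degree $d+1$, and its top part is $(-1)^d u_1 \cdots u_d \sum_\alpha v_\alpha$. On the slice the top part collapses to $(-1)^d (k-d) u_1 \cdots u_d$, and so the degree drops to $d$.

Following~\cite[Section~4]{Filmus}, let $\ell(d)$ be the least $\ell \geq 1$ such that for \emph{all} $n \ge 2\ell$, every Boolean degree~$d$ function on $\binom{[n]}{\ell}$ extends. It is asked there whether $\ell(d) = 2d$. In fact $\ell(d)$ is exponential.

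\begin{corollary} \label{cor:ell}
For all large enough $d$ we have $\ell(d) = 2^{d-1} + \lceil d/2 \rceil + 1$.
\end{corollary}

\paragraph{$A$-valued functions} The junta theorem of~\cite{Filmus} applies to $A$-valued functions for any finite $A$. Its threshold $k(A,d)$ is at most $|A|d$, with equality for arithmetic progressions. From $|A|d$ onward, we obtain the optimal order of magnitude for the junta size.

\begin{theorem} \label{thm:main-A}
For every finite $A \subseteq \mathbb{R}$ with $|A| \ge 2$ there is a constant $C_A$ such that the following holds. If $d \geq 1$ and $|A|d \le k \le n-|A|d$, then every $A$-valued degree~$d$ function on $\binom{[n]}{k}$ is a $C_A 2^d$-junta.
\end{theorem}

\paragraph{Method} We make no use of Ramsey theory. When $k$ is small, we reduce modulo a prime $p \approx 0.9n$ in order to move the function from weight $k$ to weight $k+p$. On the new slice it has a shallow decision tree, and the tree defines a function on the whole cube. We then show that if this function has degree larger than $d$, it must resemble the twisted address function, and this bounds $n$.

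\paragraph{Structure of the paper} \Cref{sec:prel} collects notation and basic facts. All the results above are proved in \Cref{sec:main}. \Cref{sec:remarks} describes what remains open.

\section{Preliminaries} \label{sec:prel}

\paragraph{Cube} We write $|x|$ for the number of ones in $x$, and $\deg G$ for the exact degree of a function $G$ on the cube. Besides the variables $x_i \in \{0,1\}$ we use $z_i = 2x_i-1 \in \{\pm1\}$, and we put $x_S = \prod_{i \in S} x_i$ and $z_S = \prod_{i \in S} z_i$.

Every function on the cube has a Fourier expansion $G = \sum_U \hat G(U) z_U$. Unless stated otherwise, the \emph{monomials} of $G$ are the sets $U$ with $\hat G(U) \ne 0$. We split $G = G^{\le d} + G^{>d}$ according to the size of the monomials. Parseval's identity states that $\|G\|^2 := \mathbb{E}[G^2] = \sum_U \hat G(U)^2$. We use the standard fact that a non-zero degree~$d$ function is non-zero on at least a $2^{-d}$ fraction of the cube~\cite{NS}.

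For a non-empty set $S$ of coordinates, define
\[
 \partial_S G = \sum_{U \supseteq S} \hat G(U) z_{U \setminus S},
\]
and write $\partial_j$ for $\partial_{\{j\}}$. Equivalently, $\partial_S G$ is the average of $z_S G$ over the coordinates in $S$. Hence $\max |\partial_S G| \le \max |G|$. If $G = 2g-a$, where $g$ is integer-valued and $a$ is constant, then $\partial_S G$ takes values in $2^{1-|S|}\mathbb{Z}$.

\paragraph{Block sensitivity} A set of coordinates is \emph{sensitive} for $g$ at $x$ if flipping all of them changes the value of $g$.

\begin{lemma} \label{lem:bs}
A degree~$d$ function $g\colon \{0,1\}^n \to \{0,\ldots,a\}$ has at most $2a^2d^2$ disjoint sensitive sets at any point~$x$.
\end{lemma}
\begin{proof}
For $a = 1$ this is a theorem of Nisan and Szegedy~\cite{NS}. In general, apply their theorem to the indicator of $\{y : g(y) = g(x)\}$, which is a polynomial of degree $a$ in $g$.
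\end{proof}

\paragraph{Slice} The slice $\binom{[n]}{k}$ is the zero set of
\[
 L = \sum_{i=1}^n z_i - (2k-n) = 2\Bigl(\sum_{i=1}^n x_i - k\Bigr).
\]
A rational number is \emph{$p$-integral} if its denominator is not divisible by the prime $p$; such numbers can be reduced modulo $p$. The next lemma follows the quantization argument of~\cite{Filmus}, keeping track of denominators.

\begin{lemma} \label{lem:representation}
Let $1 \le d \le k \le n-d$.
\begin{enumerate}[(a)]
\item Every degree~$d$ function $f$ on $\binom{[n]}{k}$ can be written as $\sum_{|S|=d} c(S) x_S$, where each $c(S)$ is a rational linear combination of values of $f$. If $f$ is integer-valued and $p > k$ is prime, then every $c(S)$ is $p$-integral.
\item A degree~$d$ function on the cube which vanishes on $\binom{[n]}{k}$ equals $QL$ for some degree~$d-1$ function $Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $|S| < d$ then $\frac12 x_S L = \sum_{j \notin S} x_{S \cup \{j\}} - (k-|S|) x_S$ on the cube, and $k - |S| \neq 0$. Using this identity repeatedly, we can write any degree~$d$ function on the cube as $QL + \sum_{|S|=d} c(S) x_S$, where $Q$ has degree at most $d-1$. Let $f$ be its restriction to the slice.

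Fix a set $S$ of size $d$ and a disjoint set $I$ of size $k$. For $0 \le e \le d$, let $h(e)$ be the sum of $f$ over all points of the slice which are supported in $S \cup I$ and have $e$ ones in $S$. Let $s(e)$ be the sum of $c(U)$ over all $U \subseteq S \cup I$ with $|U| = d$ and $|U \cap S| = e$. Counting the points which contain a given $U$ gives
\[
 h(e) = \sum_{e'=0}^e \binom{d-e'}{e-e'} \binom{k-d+e'}{e} s(e').
\]
This is a triangular integer system whose diagonal entries $\binom{k-d+e}{e}$ divide $k!$. Solving it for $s(d) = c(S)$ proves~(a). If $f = 0$ then all $c(S)$ vanish, which proves~(b).
\end{proof}

\paragraph{Subcubes of the slice} A \emph{matching} $\sigma$ of size $r$ is a list of $r$ disjoint pairs of coordinates $(i_1,j_1),\ldots,(i_r,j_r)$. Let $f$ be a function on $\binom{[n]}{k}$, and let $y$ be an assignment of weight $k-r$ to the coordinates outside $\sigma$. For $u \in \{0,1\}^r$, let $f_{\sigma,y}(u)$ be the value of $f$ at the point which extends $y$ by $x_{i_t} = u_t$ and $x_{j_t} = 1-u_t$. The coefficient of $u_1 \cdots u_r$ in $f_{\sigma,y}$ is
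\[
 \Delta_\sigma f(y) = \sum_{u \in \{0,1\}^r} (-1)^{r-|u|} f_{\sigma,y}(u).
\]
We say that $f$ is \emph{$d$-flat} if all the functions $f_{\sigma,y}$ have degree at most $d$. A function on a cube has degree at most $d$ if and only if its alternating sum over every $(d+1)$-dimensional subcube vanishes. So $f$ is $d$-flat if and only if $\Delta_\sigma f = 0$ for all matchings $\sigma$ of size $d+1$.

Degree~$d$ functions are $d$-flat. Flatness is preserved by taking linear combinations, by permuting coordinates, and by fixing coordinates.

\begin{lemma} \label{lem:small-junta}
Let $G$ be a function on the cube which depends on at most $\min(k,n-k)$ coordinates. If its restriction to $\binom{[n]}{k}$ is $d$-flat, then $G$ has degree at most $d$.
\end{lemma}
\begin{proof}
Let $i_1,\ldots,i_r$ be the coordinates on which $G$ depends. Since $r \le \min(k,n-k)$, we can match them to other coordinates $j_1,\ldots,j_r$ and find an assignment $y$ of weight $k-r$ to the rest. Then $G_{\sigma,y}$ is $G$ itself.
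\end{proof}

\section{Main theorems} \label{sec:main}

The upper bounds in all our theorems come from the following statement.

\begin{theorem} \label{thm:main-body}
For every integer $a \ge 1$ there is a constant $n_0(a)$ such that the following holds. Let $A \subseteq \{0,\ldots,a\}$ have at least two elements, and let $d \ge 1$, $n \ge n_0(a)$ and $|A|d \le k \le n-|A|d$. Suppose that one of the following holds:
\begin{enumerate}[(i)]
\item $n \ge 2a \cdot 2^d$.
\item $a = 1$ and $(n,k)$ is not exceptional.
\end{enumerate}
Then every $A$-valued degree~$d$ function on $\binom{[n]}{k}$ is the restriction of an $A$-valued degree~$d$ function on the cube.
\end{theorem}

We take $n_0 = \max(n_0(1),12)$, so that the first part of \Cref{thm:extension} follows from case~(ii). We start with the converse part, since its examples show what the proof of \Cref{thm:main-body} has to detect.

\begin{proof}[Proof of converse part of \Cref{thm:extension}]
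Let $m = d$ if $n \le 2^d+d$, and let $m = d+1$ if $n = 2k = 2^d+d+1$. Put $M = \{1,\ldots,m\}$. Partition $\{\pm1\}^M$ into $2^d$ cells: singletons if $m = d$, and antipodal pairs if $m = d+1$. Since $n-m \le 2^d$, we can assign distinct cells $C_j$ to the coordinates $j \notin M$. When $m = d+1$, all cells are used. Define a $\{\pm1\}$-valued function on the cube by
\[
 G = \sum_{j \notin M} 1_{C_j} z_M z_j + \Bigl(1 - \sum_{j \notin M} 1_{C_j}\Bigr),
\]
where $1_{C_j}$ is the indicator of $z|_M \in C_j$.

The function $1_{C_j}$ has mean $2^{-d}$, and its non-empty monomials have size at least $m-d+1$ (when $m = d+1$, this is because it is an even function). Hence $1_{C_j} z_M - 2^{-d} z_M$ has degree at most $d-1$. The term in parentheses has degree at most $d$ when $m = d$, and vanishes when $m = d+1$. So with $Q = 2^{-d} z_M$, the function $G - Q \sum_{j \notin M} z_j$ has degree at most $d$. The functions $Q z_i$ for $i \in M$ have degree at most $d$, and so does $(2k-n)Q$, since either $m = d$ or $n = 2k$. We conclude that
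\[
 G = P + QL, \qquad \deg P \le d.
\]
Thus $(G+1)/2$ restricts to a Boolean degree~$d$ function on the slice.

Suppose that this function extends, so that some $\{\pm1\}$-valued degree~$d$ function $G'$ on the cube agrees with $G$ on the slice. By \Cref{lem:representation}, $G' = P + Q'L$ for some $Q'$ of degree at most $d-1$. Now
\[
 QL(G+P) = 1 - P^2 = Q'L(G'+P),
\]
and so $B = Q(G+P) - Q'(G'+P)$ vanishes outside the slice. Every monomial of $Q(G+P) = Q(2G - QL)$ has at most one coordinate outside $M$. Therefore $B$ has degree at most $\max(m+1,2d-1) = 2d-1 < k$, using $d \geq 3$.

If $B(x) \ne 0$ for some $x$ in the slice, then $B$ is non-zero at exactly one point of the $k$-dimensional subcube $\{x' : x' \le x\}$, which forces $\deg B \ge k$. Hence $B = 0$. On the slice we have $G + P = G' + P = \pm 2$, and so $Q = Q'$ there. Thus the restriction of $Q$ to the slice is $(d-1)$-flat. Since $m \le \min(k,n-k)$, \Cref{lem:small-junta} gives $\deg Q \le d-1$, whereas $\deg Q = m \geq d$.
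\end{proof}

\Cref{thm:main-body} is proved in \Cref{sec:shifting,sec:trees,sec:high,sec:rigidity,sec:conclusion}. For $A$-valued functions we also need the following version of the theorem of Chiarelli, Hatami and Saks, which is proved in \Cref{sec:cube}.

\begin{lemma} \label{lem:cube}
Every degree~$d$ function $g\colon \{0,1\}^n \to \{0,\ldots,a\}$ is a $52a^2 2^d$-junta.
\end{lemma}

Given these two results, the remaining statements of the introduction follow quickly.

\begin{proof}[Proof of \Cref{thm:main}]
Every function on the slice is an $n$-junta. We have $2^d+d+1 \le 12$ for $d \le 3$, and $2^d+d+1 \le \gamma(d)$ for $d \ge 4$ by~\eqref{eq:gamma}. So we may assume that $n > n_0$ and $n > 2^d+d+1$. By \Cref{thm:extension} the function extends, and hence it is a $\gamma(d)$-junta.

The converse is a small variation on an argument in~\cite{FI19}. Write $\gamma = \gamma(d)$, let $g$ be a Boolean degree~$d$ function on $\{0,1\}^\gamma$ which depends on all its coordinates, and let $f(x) = g(x_1,\ldots,x_\gamma)$. Given a set $J$ of fewer than $\gamma$ coordinates, choose $i \le \gamma < j$ outside $J$. Let $S$ be an inclusion-minimal set containing $i$ such that $x_S$ appears in the multilinear expansion of $g$. Then $|S| \le d$, and $g$ takes different values on the indicator vectors of $S$ and of $S \setminus \{i\}$. Extend the former to a point $x$ of the slice with $x_j = 0$. Swapping $x_i$ and $x_j$ changes $f(x)$ but not $x|_J$, so $J$ does not determine $f$.
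\end{proof}

\begin{proof}[Proof of \Cref{cor:ell}]
If $1 \le k < 2d$ then by~\cite[Theorem~1.1]{Filmus}, for some $n \ge 2k$ there is a Boolean degree~$d$ function on $\binom{[n]}{k}$ which is not a $\gamma(d)$-junta, and so does not extend. If $2d \le k \le 2^{d-1} + \lceil d/2 \rceil$ then $(2k,k)$ is exceptional. If $k$ is larger and $n \ge 2k$, then $n \ge 2^d+d+2$, so $(n,k)$ is not exceptional, and $n \geq n_0$ for large $d$. Now apply \Cref{thm:extension}.
\end{proof}

\begin{proof}[Proof of \Cref{thm:main-A}]
Let $V$ be the span of $A$ over $\mathbb{Q}$, and choose a $\mathbb{Q}$-linear map $\pi\colon V \to \mathbb{Q}$ which is injective on $A$. If $f$ is an $A$-valued degree~$d$ function on the slice, then the coefficients in \Cref{lem:representation}(a) lie in $V$. Applying $\pi$ to them shows that $\pi \circ f$ is a degree~$d$ function, and any set of coordinates which determines $\pi \circ f$ also determines $f$. After rescaling and translating, we may therefore assume that $A \subseteq \{0,\ldots,a\}$, where $a$ depends only on the original set. If $n < \max(n_0(a), 2a \cdot 2^d)$ then there is nothing to prove. Otherwise, combine \Cref{thm:main-body}(i) with \Cref{lem:cube}.
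\end{proof}

In \Cref{sec:shifting,sec:trees,sec:high,sec:rigidity,sec:conclusion}, $a$ is fixed, and $A \subseteq \{0,\ldots,a\}$ has at least two elements. The phrase ``$n$ is large'' means that $n$ exceeds a constant depending only on $a$, and constants in asymptotic notation also depend only on $a$. Whenever we assume that $n$ is large we also have $n \ge 2^{d-1}$, so any fixed polynomial in $d$ is $o(n)$.

\subsection{Shifting the slice} \label{sec:shifting}

Our first goal is to reduce to the case in which both $k$ and $n-k$ are linear in $n$. The tool is the following form of a lemma of Heged\H{u}s~\cite{Hegedus}, which has a well-known short proof.

\begin{lemma} \label{lem:hegedus}
Let $p$ be a prime and let $k < p$. Let $P$ be a polynomial of degree at most $k$ in $x_1,\ldots,x_n$ with $p$-integral coefficients. If $P \equiv 0 \pmod p$ on $\binom{[n]}{k}$, then $P \equiv 0 \pmod p$ on $\binom{[n]}{k+p}$.
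\end{lemma}
\begin{proof}
We may assume that $P$ is multilinear. If $|y| = k+p$ and $|S| \le k$, then by Lucas's theorem
\[
 \sum_{x \le y,\ |x| = k} x_S = \binom{p+k-|S|}{k-|S|} y_S \equiv y_S \pmod p.
\]
Hence $P(y) \equiv \sum_{x \le y,\ |x|=k} P(x) \equiv 0$.
\end{proof}

This lemma turns an $A$-valued function on one slice into an $A$-valued function on another, but controls the degree only modulo $p$. To recover information over the reals, we show that certain congruences are equalities.

\begin{lemma} \label{lem:shifting}
Suppose that $n$ is large, $n > a2^d$ and $|A|d \le k \le n/20$. Let $f$ be an $A$-valued degree~$d$ function on $\binom{[n]}{k}$.

There exist $K$ with $0.86n \le K \le 0.95n$ and an $A$-valued $d$-flat function $f'$ on $\binom{[n]}{K}$ with the following property: every $A$-valued degree~$d$ function on the cube which restricts to $f'$ also restricts to $f$.
\end{lemma}
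\begin{proof}
By the prime number theorem there is a prime $p$ with $0.86n \le p \le 0.9n$. Note that $p > k$ and $p > a$. Let $K = k+p$. By \Cref{lem:representation}, $f$ is represented by a polynomial $P$ of degree at most $d$ with $p$-integral coefficients. The polynomial $\prod_{\alpha \in A} (P-\alpha)$ has degree at most $|A|d \le k$ and vanishes on $\binom{[n]}{k}$. By \Cref{lem:hegedus}, it vanishes modulo $p$ on $\binom{[n]}{K}$. So for each $y \in \binom{[n]}{K}$ there is a unique $f'(y) \in A$ with $f'(y) \equiv P(y) \pmod p$.

\smallskip

We show that $f'$ is $d$-flat. Let $\sigma$ be a matching of size $d+1$, and let $\sigma_t$ be obtained by removing its $t$'th pair. Substitute $x_{i_s} = u_s$ and $x_{j_s} = 1-u_s$ in $P$ for all $s \ne t$. The result has total degree at most $d$, so the coefficient of $\prod_{s \ne t} u_s$ is a constant $c_t$, independent of the remaining variables. Consequently,
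\[
 \Delta_{\sigma_t} f = c_t \quad \text{and} \quad \Delta_{\sigma_t} f' \equiv c_t \pmod p
\]
at all points. In particular, $c_t$ is an integer.

Since $k,n-k \ge d+1$, we can pick $y$ for which $\varphi = f_{\sigma,y}$ is defined. This is a degree~$d$ function on $\{0,1\}^{d+1}$ in which $\prod_{s \ne t} u_s$ has coefficient $c_t$. The corresponding Fourier coefficient of $2\varphi-a$ is $2^{1-d} c_t$. As $|2\varphi - a| \le a$, Parseval's identity gives $\sum_{t=1}^{d+1} (2^{1-d} c_t)^2 \le a^2$. Hence $|c_t| \le a2^{d-1}/\sqrt{2}$ for some $t$.

Each value of $\Delta_{\sigma_t} f'$ is an alternating sum of $2^d$ numbers in $[0,a]$. So for this $t$,
\[
 |\Delta_{\sigma_t} f' - c_t| \le a2^{d-1}\bigl(1 + 1/\sqrt2\bigr) < 0.86 \cdot a2^d < p,
\]
and therefore $\Delta_{\sigma_t} f' = c_t$ everywhere. Each value of $\Delta_\sigma f'$ is a difference of two values of $\Delta_{\sigma_t} f'$, so $\Delta_\sigma f' = 0$.

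\smallskip

Finally, let $g$ be an $A$-valued degree~$d$ function on the cube which restricts to $f'$. Its multilinear expansion in $x_1,\ldots,x_n$ has integer coefficients. The polynomial $(g-P)(1-x_1,\ldots,1-x_n)$ vanishes modulo $p$ on $\binom{[n]}{n-K}$, and $d \le n-K < p$. By \Cref{lem:hegedus}, it vanishes modulo $p$ at weight $n-K+p = n-k$. Thus $g \equiv f \pmod p$ on $\binom{[n]}{k}$. Both functions are $A$-valued and $p > a$, so they are equal there.
\end{proof}

\subsection{Decision trees} \label{sec:trees}

We next construct a candidate extension. The argument adapts to the slice the method of querying monomials of maximal degree, due to Nisan and Smolensky and to Midrij\=anis~\cite{Midrijanis}. Dafni et al.~\cite{DFLLV} relate degree to decision tree depth on a wide class of domains.

\begin{lemma} \label{lem:tree}
Let $b = 2a^2d^2$, and suppose that $k,n-k \ge 3d(b+1)$. Every $A$-valued $d$-flat function $f$ on $\binom{[n]}{k}$ is the restriction of an $A$-valued function on the cube which has a decision tree of depth at most $2db = 4a^2d^3$.
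\end{lemma}
\begin{proof}
The tree works in rounds. At the start of round $t$, let $f_t$ be the restriction of $f$ to the points consistent with the answers so far; its domain is a slice on the unqueried coordinates. If $f_t$ is constant, we output its value. Otherwise, we choose a matching $\sigma_t$ of maximum size $e_t$ such that $\Delta_{\sigma_t} f_t$ is not identically zero, and query its $2e_t$ coordinates.

Any two points of a slice are connected by a sequence of swaps of two coordinates. Hence $e_t \ge 1$, and by flatness $e_t \le d$. By maximality, a swap does not change the value of $\Delta_{\sigma_t} f_t$, and so $\Delta_{\sigma_t} f_t$ is a non-zero \emph{constant}.

The first $b+1$ rounds query at most $2d(b+1)$ coordinates, so every sequence of answers in these rounds is consistent with some point of the slice. It remains to show that no point $x$ of the slice leads to queries in all of these rounds. The tree then has depth at most $2db$, and defines an $A$-valued function on the whole cube.

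Suppose that $x$ is such a point. Choose disjoint sets $E_1,\ldots,E_{b+1}$ avoiding $\sigma_1,\ldots,\sigma_{b+1}$, each consisting of $d$ ones and $d$ zeros of $x$. Fix $t$, and suppose that $x$ has $w \le 2e_t$ ones in $\sigma_t$. Change $x$ on $E_t$ so that it has $d+w-e_t \in [0,2d]$ ones there. Putting a single one in each pair of $\sigma_t$, in all possible ways, now gives a subcube of the domain of $f_t$. The alternating sum of $f$ over this subcube is non-zero. So there is a point $x^{(t)}$ of the slice which differs from $x$ only inside $\sigma_t \cup E_t$ and satisfies $f(x^{(t)}) \ne f(x)$.

The sets on which the points $x^{(t)}$ differ from $x$ are disjoint, and each of them contains equally many ones and zeros of $x$. Matching ones to zeros within each set, we obtain a function $f_{\sigma,y}$ with $b+1$ disjoint sensitive sets at one point. It has degree at most $d$ by flatness, contradicting \Cref{lem:bs}.
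\end{proof}

\subsection{The high-degree part} \label{sec:high}

The function given by \Cref{lem:tree} could have degree larger than $d$. When its degree is only slightly larger, we can describe the excess.

\begin{lemma} \label{lem:structure}
Suppose that $n$ is large, $n \ge 2^{d-1}$ and $n/25 \le k \le 24n/25$. Let $g\colon \{0,1\}^n \to \{0,\ldots,a\}$ have degree exactly $D \in \{d+1,d+2,d+3\}$, and suppose that its restriction to $\binom{[n]}{k}$ is $d$-flat. Then $G = 2g-a$ can be written as
\[
 G = P + RL,
\]
where $P$ has degree at most $d$, all monomials of $R$ have size at least $d$, $\deg R = D-1$, and the set $M$ of coordinates on which $R$ depends has size $O(d^2)$.
\end{lemma}
\begin{proof}
Call two distinct coordinates \emph{adjacent} if some monomial of $G$ contains both. We count adjacent pairs by applying the argument of Nisan and Szegedy to second derivatives. If $i,j$ are adjacent then $\partial_{\{i,j\}} G$ is a non-zero function of degree at most $D-2$ with values in $\frac12\mathbb{Z}$, and so $\|\partial_{\{i,j\}} G\|^2 \ge 2^{-D}$. On the other hand, summing over ordered pairs,
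\[
 \sum_{i \ne j} \|\partial_{\{i,j\}} G\|^2 = \sum_U |U|(|U|-1) \hat G(U)^2 \le a^2D^2.
\]
Hence there are at most $a^2D^22^D \le 16a^2D^2n$ ordered adjacent pairs. Call a coordinate \emph{heavy} if it is adjacent to more than $n/100$ coordinates, and \emph{light} otherwise. The set $H$ of heavy coordinates has size at most $1600a^2D^2 = O(d^2)$.

Let $j,j'$ be light, and let $G'$ be obtained from $G$ by swapping these two coordinates. The monomials containing neither $j$ nor $j'$ cancel in $G-G'$, so $G-G'$ depends on at most $2 + n/50 \le n/25$ coordinates. Its restriction to the slice is $d$-flat, so by \Cref{lem:small-junta} it has degree at most $d$. This shows that $G^{>d}$ is invariant under all permutations of the light coordinates.

If a monomial of $G^{>d}$ contained two light coordinates, then by invariance any two light coordinates would be adjacent. This is impossible, since $n-|H|-1 > n/100$. Therefore
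\[
 G^{>d} = R \sum_{j \notin H} z_j + R_0,
\]
where $R$ and $R_0$ depend only on the coordinates in $H$, and all monomials of $R$ have size at least $d$. Write
\[
 G - RL = G^{\le d} + E, \qquad E = R_0 - R \cdot \Bigl(\sum_{i \in H} z_i - (2k-n)\Bigr).
\]
The function $E$ depends on at most $|H| \le n/25$ coordinates. On the slice it agrees with $G - G^{\le d}$, which is $d$-flat. By \Cref{lem:small-junta}, $E$ has degree at most $d$, and hence so does $P = G - RL$.

Since $D > d$, we have $R \neq 0$. If $W$ is a largest monomial of $R$ and $j \notin H$, then $W \cup \{j\}$ is a largest monomial of $RL$, and its size exceeds $d$. Thus $D = \deg R + 1$.
\end{proof}

In the setting of \Cref{lem:structure}, let $N = n-|M|$. For $w \in \{\pm1\}^M$ and $s \in \{\pm1\}$, let $(w,s)$ be the point with $z|_M = w$ and $z_j = s$ for all $j \notin M$. We compare the two extreme settings of the coordinates outside $M$, by means of the function
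\[
 \Gamma(w) = \frac{G(w,1) - G(w,-1)}{2}.
\]
Note that $|\Gamma| \le a$.

\begin{lemma} \label{lem:range}
In the setting of \Cref{lem:structure}, the following hold.
\begin{enumerate}[(a)]
\item The functions $\Gamma - NR$ and $\partial_j G - R$, for $j \notin M$, have degree at most $d-1$.
\item If $S \subseteq M$ has size $d$, then $\partial_S \Gamma = N \partial_S R$, and its values are integer multiples of $N/2^d$.
\item $N \le a2^d$.
\end{enumerate}
\end{lemma}
\begin{proof}
The term $RL$ contributes $NR$ to $\Gamma$. A monomial of $P$ contributes to $\Gamma$ only if it has a coordinate outside $M$, in which case it has at most $d-1$ coordinates in $M$. Also, $\partial_j G = \partial_j P + R$ for $j \notin M$. This proves~(a).

By~(a), $\partial_S \Gamma = N \partial_S R$ and $\partial_S R = \partial_{S \cup \{j\}} G$ for any $j \notin M$. The latter function takes values in $2^{-d}\mathbb{Z}$, which proves~(b).

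For~(c), let $S$ be a subset of size $d$ of a monomial of $R$. Then $\partial_S \Gamma$ is non-zero somewhere, and so $N/2^d \le \max|\partial_S \Gamma| \le a$.
\end{proof}

\subsection{Rigidity} \label{sec:rigidity}

For Boolean functions, \Cref{lem:range} gives $n \le 2^d + O(d^2)$. To find the exact threshold, we show that when this bound is nearly tight, $R$ is the same as in one of our two examples.

\begin{lemma} \label{lem:rigidity}
In the setting of \Cref{lem:structure}, suppose that $a = 1$ and $n \ge 2^d - 4d^3$. Then $R = \pm 2^{-d} z_M$ and $|M| \in \{d,d+1\}$. In particular, $D \le d+2$.
\end{lemma}
\begin{proof}
Since $n \le 2^d + O(d^2)$ and $n$ is large, $d$ is large as well. Let $\theta = N/2^d$, so that $1 - O(d^32^{-d}) \le \theta \le 1$. As $|\Gamma| \le 1$, \Cref{lem:range}(b) shows that
\begin{equation} \label{eq:three-values}
 \partial_S \Gamma \text{ takes values in } \{0,\pm\theta\} \text{ for every } S \subseteq M \text{ of size } d.
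\end{equation}

We first show that each such $\partial_S \Gamma$ vanishes either everywhere or nowhere. If not, then it takes the values $0$ and $\pm\theta$ at two points which differ in a single coordinate $i \in M \setminus S$. Let $T = S \cup \{i\}$, and let $\Gamma'$ be obtained from $\Gamma$ by fixing the coordinates of $M \setminus T$ as in these two points. Then $|\hat\Gamma'(T)| = \theta/2$. For each $t \in T$, both numbers $\hat\Gamma'(T \setminus \{t\}) \pm \hat\Gamma'(T)$ are values of $\partial_{T \setminus \{t\}} \Gamma$. By~\eqref{eq:three-values}, this forces $|\hat\Gamma'(T \setminus \{t\})| = \theta/2$. Parseval's identity now gives $(d+2)\theta^2/4 \le 1$, which is false for large $d$.

\smallskip

Next, we determine $R$. Each $i \in M$ lies in a set $S$ of size $d$ contained in a monomial of $R$. For this set, $\partial_S \Gamma$ vanishes nowhere, and so
\[
 \sum_{U \supseteq S} \hat\Gamma(U)^2 = \|\partial_S \Gamma\|^2 = \theta^2.
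\]
Since $\|\Gamma\|^2 \le 1$, we get $\sum_{U \not\ni i} \hat\Gamma(U)^2 \le 1-\theta^2$. Summing over $i \in M$,
\begin{equation} \label{eq:concentration}
 \sum_{U \subsetneq M} \hat\Gamma(U)^2 \le |M|(1-\theta^2) = O(d^52^{-d}) < \theta^2/16.
\end{equation}
On the other hand $\|\Gamma\|^2 \ge \theta^2$, so $\hat\Gamma(M) \ne 0$. By \Cref{lem:range}(a), $\hat\Gamma(U) = N\hat R(U)$ whenever $|U| \ge d$. Hence $M$ is a monomial of $R$, and $d \le |M| = D-1 \le d+2$.

Let $U \subsetneq M$ have size at least $d$, and let $S \subseteq U$ have size $d$. Then $\hat\Gamma(U)$ is the average of $z_{U \setminus S}\, \partial_S \Gamma$ over the one, two or four points of $\{\pm1\}^{M \setminus S}$. By~\eqref{eq:three-values} it is an integer multiple of $\theta/4$, and by~\eqref{eq:concentration} it is zero. Thus $R = \hat R(M) z_M$. Applying~\eqref{eq:three-values} once more, we see that $\hat R(M) = \pm2^{-d}$.

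\smallskip

It remains to rule out $|M| = d+2$. Suppose that this is the case. Replacing $g$ by $1-g$ if necessary, assume that $R = 2^{-d}z_M$, so that $\hat\Gamma(M) = \theta$. Let
\[
 X = \{ w \in \{\pm1\}^M : G(w,1) \ne w_M \}.
\]
The function $w_M \Gamma(w)$ has mean $\theta$. It is at most $1$ everywhere, and at most $0$ on $X$. Hence $|X| \le (1-\theta)2^{d+2} = O(d^3)$. By \Cref{lem:bs}, there are $O(d^2)$ sensitive coordinates at each point. Since $N$ is exponential in $d$, some $j \notin M$ is not sensitive at any of the points $(w,1)$ with $w \in X$.

Consider $\psi(w) = w_M \cdot (\partial_j G)(w,1)$. If $j$ is not sensitive at $(w,1)$ then $\psi(w) = 0$. Otherwise $w \notin X$, and $\psi(w) = w_M G(w,1) = 1$. So $\psi$ is the indicator of a set $Y \subseteq \{\pm1\}^M$. By \Cref{lem:range}(a), $\psi - 2^{-d}$ is the product of $w_M$ and a function of degree at most $d-1$, so all its monomials have size at least $3$. It follows that $|Y| = 2^{d+2} \cdot 2^{-d} = 4$, and that
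\[
 \sum_{w \in Y} w_i = \sum_{w \in Y} w_i w_{i'} = 0 \quad \text{for all distinct } i,i' \in M.
\]
The constant function $1$ and the functions $w_i$ thus form $d+3$ non-zero pairwise orthogonal vectors in $\mathbb{R}^Y \cong \mathbb{R}^4$, which is impossible. (This is Rao's bound for orthogonal arrays of strength two.)
\end{proof}

\subsection{Extension conclusion} \label{sec:conclusion}

The last two subsections only handle degrees up to $d+3$. The decision tree lets us reach this range by fixing few coordinates.

\begin{proof}[Proof of \Cref{thm:main-body}]
Let $f$ be an $A$-valued degree~$d$ function on $\binom{[n]}{k}$. In both cases of the theorem we have $n > a2^d$. The statement is invariant under complementing all coordinates, so we may assume that $k \le n/2$.

If $k < n/20$, let $K$ and $f'$ be given by \Cref{lem:shifting}. Otherwise, let $K = k$ and $f' = f$. Either way, $f'$ is an $A$-valued $d$-flat function on $\binom{[n]}{K}$, where $n/20 \le K \le 19n/20$, and $n = 2K$ only if $n = 2k$. By \Cref{lem:tree}, $f'$ is the restriction of an $A$-valued function $g$ on the cube which has a decision tree of depth at most $h = 4a^2d^3 = o(n)$. If $g$ has degree at most $d$ then it restricts to $f$, and we are done. Suppose therefore that $\deg g > d$.

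The degree of the function computed at an internal node of the tree exceeds the larger of the degrees at its two children by at most one, and the leaves compute constants. Walk down from the root, always moving to a child of larger degree. We see that for every $D$ with $d < D \le \deg g$, fixing at most $h$ coordinates of $g$ produces a function $g_D$ of degree exactly $D$. This function has $n' \ge n-h$ coordinates. Its restriction to some slice $\binom{[n']}{K'}$ is $d$-flat, where $K',n'-K' \ge n/20-h \ge n'/25$. Also $n' \ge n/2 \ge 2^{d-1}$. So \Cref{lem:structure} applies to $g_D$ whenever $D \le d+3$.

\smallskip

In case~(i), \Cref{lem:range}(c) applied to $g_{d+1}$ gives $n - h - O(d^2) \le a2^d \le n/2$, which is false for large $n$.

\smallskip

In case~(ii) we have $n > 2^d+d$ and $h = 4d^3$. If $\deg g \ge d+3$, then $g_{d+3}$ contradicts \Cref{lem:rigidity}. Hence $\deg g \le d+2$, and \Cref{lem:structure,lem:range,lem:rigidity} apply to $g$ itself, on the slice $\binom{[n]}{K}$. They give
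\[
 n = N + |M| \le 2^d + d + 1.
\]
Equality must hold, so $N = 2^d$ and $|M| = d+1$. Since $\deg P \le d < |M|$ and $R = \pm 2^{-d} z_M$,
\[
 \partial_M G = \partial_M(RL) = \pm 2^{-d} \Bigl( \sum_{j \notin M} z_j - (2K-n) \Bigr).
\]
The maximum absolute value of the right-hand side is $1 + 2^{-d}|2K-n|$, whereas $|\partial_M G| \le 1$. Therefore $n = 2K$, and so $n = 2k = 2^d+d+1$. This contradicts the assumption that $(n,k)$ is not exceptional.
\end{proof}

\subsection{Juntas on the cube} \label{sec:cube}

The weighting argument of Chiarelli, Hatami and Saks~\cite{CHS} uses Booleanity only through a bound on block sensitivity. We repeat it for the reader's convenience.

\begin{proof}[Proof of \Cref{lem:cube}]
Let $\omega_i(g) = 2^{-1-\deg \partial_i g}$ if $g$ depends on coordinate $i$, and $\omega_i(g) = 0$ otherwise. Let $\omega(g) = \sum_i \omega_i(g)$. Since $g$ depends on at most $2^d \omega(g)$ coordinates, it suffices to show that $\omega(g) \le 52a^2$.

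For $j \ne i$, let $g_0,g_1$ be obtained from $g$ by fixing $x_j$. We claim that $\omega_i(g) \le \frac12(\omega_i(g_0) + \omega_i(g_1))$. If both $\partial_i g_0$ and $\partial_i g_1$ are non-zero, this holds because their degrees are at most $\deg \partial_i g$. If exactly one of them is non-zero, then $\partial_i g$ is its product with $x_j$ or with $1-x_j$, and equality holds. If both vanish then so does $\partial_i g$.

Suppose that $\deg g = D \ge 1$, and take a maximal family of disjoint monomials of size $D$. At any point, each of them contains a sensitive set, since fixing all the other coordinates leaves a non-constant function. By \Cref{lem:bs}, their union $H$ has size at most $2a^2D^3$. Each $i \in H$ has $\omega_i(g) = 2^{-D}$. By the claim, the total weight outside $H$ is at most the average of $\omega$ over all functions obtained by fixing $H$. These functions have degree less than $D$, since $H$ meets every monomial of size $D$. By induction,
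\[
 \omega(g) \le \sum_{D \ge 1} 2a^2D^32^{-D} = 52a^2. \qedhere
\]
\end{proof}

\section{Final remarks} \label{sec:remarks}

\paragraph{Small parameters} The first part of \Cref{thm:extension} says nothing about the finitely many triples $(n,k,d)$ with $n < n_0$. The constant $n_0$ is effective, but we have not computed it. It cannot be dispensed with altogether: De Beule, D'haeseleer, Ihringer and Mannaert~\cite{DDIM} found a Boolean degree~$2$ function on $\binom{[8]}{4}$ which depends on five coordinates, whereas $\gamma(2) = 4$. We do not know the full list of such sporadic cases.

\paragraph{Other value sets} For arithmetic progressions, \Cref{thm:main-A} covers the entire range in which a junta theorem holds. For other sets, the threshold $k(A,d)$ of~\cite{Filmus} can be smaller than $|A|d$. Our method does not reach the range $k(A,d) \le k < |A|d$, since \Cref{lem:shifting} needs the degree of $\prod_{\alpha \in A}(P-\alpha)$ to be at most $k$. It would be interesting to know whether the junta size is $O_A(2^d)$ there as well.

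\end{document}
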